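\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\nwd}{\mathsf{nwd}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\newcommand{\leK}{\leq_{\mathsf{K}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sq}{\omega^{<\omega}}

\title{Does the Category Dichotomy need an inaccessible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the strength of Hru\v{s}\'ak's Category Dichotomy for definable ideals. It holds for all $\Sigma^1_2$ ideals if and only if $\omega_1^{L[r]}$ is countable for every real $r$. Hence its extension to the projective ideals is equiconsistent with an inaccessible cardinal, and does not follow from the Baire property. A negative answer to Juh\'asz's problem for projective topologies has the same strength. In contrast, the dichotomy holds for all universally Baire ideals, and for all $\Delta^1_2$ ideals if $\pp>\omega_1$. Finally, we prove that all $\bb$-scales are Fr\'echet if and only if $\pp=\bb$, and answer two questions of Figueroa-Sierra, Guzm\'an, Hru\v{s}\'ak and Kwela.
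\end{abstract}

\maketitle

\section{Introduction}

An ideal $\I$ on a countable set satisfies the \emph{Category Dichotomy} if either $\I\leK\nwd$, or $\mathcal{ED}\leK\I\upharpoonright X$ for some $X\in\I^+$.\footnote{The definitions are given in Sections \ref{notation} and \ref{prelim}.} Hru\v{s}\'ak \cite{Hr} proved that all Borel ideals do. Guzm\'an and Navarro extended this to the analytic ideals and to all ideals in the Solovay model (see \cite[Section 12]{FGHK}), and Figueroa-Sierra, Guzm\'an, Hru\v{s}\'ak and Kwela \cite{FGHK} extended it to the co-analytic ideals.

Some definability is necessary. Answering a question of Juh\'asz, Dow \cite{Dow} used a $\bb$-scale to build a countable, zero-dimensional Fr\'echet space of uncountable $\pi$-weight, and by \cite{DFGH} its nowhere dense ideal violates the dichotomy. Consistent counterexamples of complexity $\Delta^1_2$ are discussed in \cite{FGHK}, where it is asked how far the dichotomy extends. We study the following form of the question:

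\begin{problem}
Which hypothesis is needed to extend the Category Dichotomy to higher projective classes? Can Solovay's inaccessible cardinal be dispensed with?
\end{problem}

One might expect that it can. The dichotomy is modelled on Baire category, and Shelah \cite{Sh} showed that no inaccessible is needed for all sets of reals to have the Baire property. Horowitz and Shelah \cite{HS} showed the same for the non-existence of MAD families, which are another source of counterexamples. Our main result says that the dichotomy behaves instead like the perfect set property.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item Every $\Sigma^1_2$ ideal satisfies the Category Dichotomy.
\item $\omega_1^{L[r]}<\omega_1$ for every real $r$.
\end{enumerate}
The implication from (1) to (2) is provable in $\mathsf{ZF+DC}$.
\end{theorem}

We also obtain the strength of the definable version of Juh\'asz's problem.

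\begin{theorem}\label{equi}
The following theories are equiconsistent:
\begin{enumerate}
\item $\mathsf{ZFC}$ + there is an inaccessible cardinal.
\item $\mathsf{ZFC}$ + every projective ideal satisfies the Category Dichotomy.
\item $\mathsf{ZF+DC}$ + every ideal on $\omega$ satisfies the Category Dichotomy.
\item $\mathsf{ZFC}$ + every countable regular Fr\'echet space with a projective topology has a countable $\pi$-base.
\end{enumerate}
\end{theorem}

The class $\Sigma^1_2$ in Theorem \ref{main} cannot be lowered to $\Delta^1_2$. This is the second part of the next result, whose first part contains both the analytic and the co-analytic theorems quoted above.

\begin{theorem}\label{low}
Every universally Baire ideal satisfies the Category Dichotomy. If $\pp>\omega_1$, so does every $\Delta^1_2$ ideal.
\end{theorem}

The difficulty in Theorem \ref{main} is that $\omega_1^{L[r]}=\omega_1$ says almost nothing about the reals outside $L[r]$. The scales of $L[r]$ may be bounded, and its MAD families and ultrafilters may be destroyed. We therefore argue by cases. If the functions of each $L[x]$ can be guessed infinitely often, the guesses produce the selectors that a counterexample needs. If they cannot, we turn this failure into a family of functions that does the work of the scale in Dow's construction.

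At the end we return to the Dow spaces $\D(\B)$ of genuine $\bb$-scales. In \cite{FGHK} it is shown that they are all Fr\'echet if $\pp=\bb$, and non-Fr\'echet ones are obtained by forcing. We give exact criteria.

\begin{theorem}\label{scales}
\ 
\begin{enumerate}
\item Every $\bb$-scale is Fr\'echet if and only if $\pp=\bb$.
\item There is a $\bb$-scale $\B$ for which $\nwd(\D(\B))$ satisfies the Category Dichotomy if and only if $\covM<\bb$.
\end{enumerate}
\end{theorem}

It follows that the statement in (2) is consistent, and that Fr\'echet and non-Fr\'echet $\bb$-scales may coexist. Both points were left open in \cite[Section 13]{FGHK}. We do not determine the strength of the dichotomy for $\Pi^1_2$ ideals.

Sections \ref{notation} and \ref{prelim} collect the background. Section \ref{positive} contains all the positive results on the dichotomy. The two counterexamples are built in Sections \ref{caught} and \ref{evaded}, and Theorems \ref{main} and \ref{equi} are proved in Section \ref{strength}. Section \ref{secscales} is about $\bb$-scales, and Section \ref{questions} lists some questions.

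\section{Notation}\label{notation}

For set theory we follow \cite{Jech}, and for the cardinals $\pp$, $\bb$ and $\covM$ we follow \cite{BJ}. Projective classes allow real parameters. For $s\in\Sq$, let $\langle s\rangle=\{t\in\Sq\mid s\subseteq t\}$. The image of a function $f$ is $\im(f)$, and ``almost all'' allows finitely many exceptions. Spaces are Hausdorff. A set $Y$ is \emph{dense in} an open set $O$ if $O\subseteq\overline{Y}$.

A \emph{slalom} is a function $\varphi$ on $\omega$ such that each $\varphi(k)$ is a set of at most $k$ natural numbers. We identify finite objects with their codes. A function $h\in\omega^\omega$ \emph{evades} $\varphi$ if $h(k)\notin\varphi(k)$ for almost all $k$. The slalom \emph{catches} $L[x]$ if no $h\in\omega^\omega\cap L[x]$ evades it.

\section{Preliminaries on ideals and topology}\label{prelim}

Our ideals are proper, live on countably infinite sets and contain all finite sets. The dual filter of $\I$ is $\I^*$, and $\I^+$ is the family of \emph{positive} sets, those not in $\I$. We write $\mathcal{J}\leK\I$ if there is a map $f$ between the underlying sets such that $f^{-1}(A)\in\I$ for every $A\in\mathcal{J}$. The columns and the graphs of functions generate the ideal $\mathcal{ED}$ on $\omega\times\omega$. The nowhere dense subsets of a space $X$ form the ideal $\nwd(X)$, and $\nwd=\nwd(\mathbb{Q})$.

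An ideal $\I$ is \emph{weakly selective} if every partition of a positive set into members of $\I$ has a positive \emph{selector}, that is, a positive subset with at most one point in each piece. In Laflamme's game $\mathcal{G}(\I)$, at round $n$ Player $\mathsf{I}$ chooses $A_n\in\I$ and Player $\mathsf{II}$ chooses $b_n\notin A_n$. Player $\mathsf{II}$ wins if $\{b_n\mid n\in\omega\}$ is positive.

\begin{proposition}[{see \cite{Hr} and \cite[Section 12]{FGHK}}]\label{ws}
Let $\I$ be an ideal.
\begin{enumerate}
\item $\I$ is weakly selective if and only if there is no $X\in\I^+$ with $\mathcal{ED}\leK\I\upharpoonright X$.
\item If $\I$ is weakly selective, Player $\mathsf{I}$ has no winning strategy in $\mathcal{G}(\I)$.
\end{enumerate}
\end{proposition}

Call $\I$ \emph{diagonalizable} if there is a countable $\mathcal{X}\subseteq\I^+$ such that every member of $\I$ is disjoint from some member of $\mathcal{X}$. This is the $\omega$-$+$-diagonalizability of \cite{La}. The next lemma is essentially in \cite{Hr}.

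\begin{lemma}\label{diag}
Let $\I$ be an ideal.
\begin{enumerate}
\item If $\I\leK\nwd$, then $\I$ is diagonalizable.
\item If $\I\upharpoonright X$ is diagonalizable for every $X\in\I^+$, then $\I\leK\nwd$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the images of the rational intervals under a witnessing map.

For (2), choose positive sets $X_s$ for $s\in\Sq$ such that $X_{s^\frown n}\subseteq X_s$ and, for each $s$, every $A\in\I$ misses some $X_{s^\frown n}$. Choose non-empty open intervals $J_s$ of $\mathbb{Q}$, with $J_\emptyset=\mathbb{Q}$, as follows. The $J_{s^\frown n}$ are disjoint subintervals of $J_s$ of length less than $2^{-|s|}$, their union is dense in $J_s$, and it omits the $|s|$-th rational. For $q\in\mathbb{Q}$ there is a longest $s$ with $q\in J_s$, and we pick $f(q)\in X_s$. Then $f[J_s]\subseteq X_s$ for all $s$. Every non-empty open set contains some $J_s$, so $f^{-1}(A)$ is nowhere dense for each $A\in\I$.
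\end{proof}

Thus \emph{a weakly selective ideal that is not diagonalizable violates the Category Dichotomy}. This uses no choice. For nowhere dense ideals, the second property comes from the following fact (compare \cite[Theorem 45]{DFGH}).

\begin{lemma}\label{discrete}
If $X$ is countable, zero-dimensional and has uncountable $\pi$-character at every point, then $\nwd(X)$ is not diagonalizable.
\end{lemma}

\begin{proof}
For $j\in\omega$, let $Y_j$ be dense in a non-empty open set $O_j$. Suppose that disjoint clopen sets $V_i$ ($i<n$) have been chosen so that every $O_j'=O_j\setminus\bigcup_{i<n}V_i$ is non-empty. Pick $x_n\in Y_n\cap O_n'$. The sets $O'_j$ do not form a local $\pi$-base at $x_n$, so there is a clopen $V_n$ with $x_n\in V_n\subseteq O'_n$ that contains none of them. This keeps the recursion going. The set $\{x_n\mid n\in\omega\}$ meets every $Y_n$. It is discrete and $X$ has no isolated points, so it is nowhere dense.
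\end{proof}

We will also use \cite[Theorem 45]{DFGH} itself: if such a space is Fr\'echet, then $\nwd(X)$ violates the Category Dichotomy.

Finally we recall Dow spaces. A function $f:\Sq\to\omega$ is \emph{increasing} if $f(s)<f(s^\frown n)<f(s^\frown m)$ whenever $n<m$. A \emph{$\bb$-scale} is a $<^*$-increasing sequence $\B=\langle f_\alpha\mid\alpha<\bb\rangle$ of increasing functions, unbounded on every infinite subset of $\Sq$, such that for each $n$ cofinally many $f_\alpha$ satisfy $f_\alpha(\emptyset)>n$.\footnote{This is the sense in which unboundedness is used in the proofs of \cite{FGHK}.} Fix a recursive increasing bijection $e:\Sq\to\omega$. Composing with $e$ and adding constants turns an unbounded $<^*$-increasing $\bb$-sequence of increasing members of $\omega^\omega$ into a $\bb$-scale. Put
\[
U(f)=\{t\in\Sq\mid t(i)\neq f(t\upharpoonright i)\text{ for all }i<|t|\}.
\]
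The topology of $\D(\B)$ is generated on $\Sq$ by the cones $\langle s\rangle$, their complements and the sets $U(f_\alpha)$. We call $\B$ \emph{Fr\'echet} if $\D(\B)$ is.

\begin{theorem}\label{known}
Let $\B$ be a $\bb$-scale.
\begin{enumerate}
\item \textup{(Dow \cite{Dow})} $\D(\B)$ is zero-dimensional, and every point has $\pi$-character $\bb$.
\item \textup{(\cite[Section 9]{FGHK})} If $\pp=\bb$, then $\B$ is Fr\'echet.
\end{enumerate}
\end{theorem}

\section{Ideals that satisfy the Category Dichotomy}\label{positive}

All our positive results follow from one argument with Laver forcing. For an ideal $\I$ on $\omega$, the forcing $\mathbb{L}(\I^*)$ consists of the trees $p\subseteq\Sq$ with a stem such that $\{n\mid s^\frown n\in p\}\in\I^*$ for every $s\in p$ extending the stem. It is ordered by inclusion and is $\sigma$-centered. For a generic filter $G$, let $l_G$ be the union of the stems of its members.

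\begin{definition}
A transitive model $M$ of a sufficient fragment of $\mathsf{ZFC}$ \emph{captures} $\I$ if the following hold:
\begin{enumerate}
\item $\I\cap M\in M$, and $\mathcal{P}(\mathcal{P}(\omega))^M$ is countable.
\item There is a formula $\psi$ with parameters in $M$ such that, for every $M$-generic $G\subseteq\mathbb{L}(\I^*\cap M)^M$, we have $\im(l_G)\in\I$ if and only if $M[G]\models\psi(l_G)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{capture}
A weakly selective ideal that is captured by some model is diagonalizable.
\end{proposition}

\begin{proof}
Let $M$ capture $\I$. Write $\mathbb{L}=\mathbb{L}(\I^*\cap M)^M$, and let $D_k$ ($k\in\omega$) list the dense open subsets of $\mathbb{L}$ in $M$. We claim that $\I^+\cap M$ witnesses diagonalizability. Suppose instead that $A\in\I$ meets every member of $\I^+\cap M$.

We first find a generic $G$ with $\im(l_G)\subseteq A$, by a rank argument in the style of \cite{BD}. Fix $k$ and work in $M$. Give $s\in\Sq$ rank $0$ if it is the stem of a member of $D_k$. Give it rank at most $\alpha$ if $s^\frown n$ has rank less than $\alpha$ for a positive set of $n$. Every node has a rank. Otherwise there would be a condition in which all nodes extending the stem are unranked, and it would have no extension in $D_k$.

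Now let $q\in\mathbb{L}$, and let $s\in q$ extend the stem and have non-zero rank. The set of $n$ for which $s^\frown n$ lies in $q$ and has smaller rank belongs to $\I^+\cap M$, so it meets $A$. After finitely many such steps we reach a node of $q$ of rank $0$. Hence $q$ has an extension in $D_k$ whose stem has all its new entries in $A$. Doing this for $k=0,1,\dots$ gives $G$.

Since $\im(l_G)\in\I$, some $p\in G$ forces $\psi(\dot l)$ over $M$. Consider the following strategy for Player $\mathsf{I}$ in $\mathcal{G}(\I)$. He starts with $q_0=p$. At round $k$ he holds a condition $q_k$ with stem $s_k$ and plays $\{n\mid s_k{}^\frown n\notin q_k\}$. After the reply $b_k$, he chooses $q_{k+1}\leq q_k$ in $D_k$ whose stem extends $s_k{}^\frown b_k$. By Proposition \ref{ws}, in some run that follows this strategy the set $\{b_k\mid k\in\omega\}$ is positive. The conditions of that run generate an $M$-generic filter $G'$ with $p\in G'$ and $\im(l_{G'})\notin\I$. This contradicts the choice of $p$.
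\end{proof}

\begin{corollary}\label{class}
Let $\Gamma$ be a pointclass closed under continuous preimages. If every ideal in $\Gamma$ is captured by some model, then every ideal in $\Gamma$ satisfies the Category Dichotomy.
\end{corollary}

\begin{proof}
Let $\I\in\Gamma$. By Proposition \ref{ws} we may assume that $\I$ is weakly selective. Its restrictions to positive sets are weakly selective and isomorphic to ideals in $\Gamma$. Apply Proposition \ref{capture} and Lemma \ref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
In both cases we find trees $T,U$ that project to $\I$ and $\I^+$, and such that $\mathbb{L}(\I^*)$ forces their projections to cover $2^\omega$. For a universally Baire ideal they exist by \cite{FMW}.

If $\I$ is $\Delta^1_2$, let $T,U$ be the Shoenfield trees on $2\times\omega_1$. Suppose that a condition forces a real $\dot x$ to lie in neither projection. Take names for rank functions on the well-founded trees $T_{\dot x}$ and $U_{\dot x}$. The digits of $\dot x$ and the values of these functions are decided by $\omega_1$ many dense sets. Since $\pp>\omega_1$, Bell's theorem \cite{Be} gives a filter that contains the condition and meets all these sets. It produces a real in $V$ lying in neither projection, which is impossible.

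Now take a countable $N\prec H(\theta)$ containing $\I,T,U$, for a large $\theta$. Let $M$ be its transitive collapse and $\overline T,\overline U$ the collapsed trees. The projections of $\overline T$ and $\overline U$ are contained in $\I$ and $\I^+$, respectively, and in each relevant $M[G]$ they cover $2^\omega$. So $M$ captures $\I$, with $\psi(l)$ saying that $\im(l)$ is in the projection of $\overline T$. Apply Corollary \ref{class}.
\end{proof}

The second part of the next corollary is the theorem of Guzm\'an and Navarro mentioned in the introduction. Another route to such extensions, through covering by closed sets \cite{So}, is indicated in \cite[Section 12]{FGHK}.

\begin{corollary}\label{upper}
\ 
\begin{enumerate}
\item If $\omega_1^{L[r]}<\omega_1$ for every real $r$, then all $\Sigma^1_2$ ideals and all $\Pi^1_2$ ideals satisfy the Category Dichotomy.
\item After the L\'evy collapse of an inaccessible cardinal to $\omega_1$, every ideal definable from reals and ordinals satisfies the Category Dichotomy.
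\end{enumerate}
\end{corollary}

\begin{proof}
Let $r$ be the real parameter in the definition of the ideal. In (1), $\omega_1$ is inaccessible in $L[r]$, so $L[r]$ captures the ideal by Shoenfield absoluteness. In (2), let $V$ be the ground model. For every real $y$, the universe is a L\'evy collapse extension of $V[r,y]$. By the homogeneity of the collapse, $V[r]$ captures the ideal.
\end{proof}

\section{A counterexample when every $L[x]$ is caught}\label{caught}

In this section and the next we work in $\mathsf{ZF+DC}$. Let $\Omega$ be the countable set of clopen subsets of $2^\omega$, and let $\chi_a$ be the characteristic function of $a$. For an infinite $Z\subseteq2^\omega$, define
\[
\I_Z=\bigl\{A\subseteq\Omega\bigm|\{\chi_a\upharpoonright Z\mid a\in A\}\text{ is nowhere dense in }2^Z\bigr\}.
\]
This is an ideal, since the image of $\Omega$ is dense in $2^Z$. For a finite partial function $\sigma$ from $Z$ to $2$, let $[\sigma]=\{a\in\Omega\mid\sigma\subseteq\chi_a\}$. A set $X$ is positive exactly when it is \emph{dense below} some $\sigma$, meaning that it meets $[\tau]$ for all finite $\tau\supseteq\sigma$.

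The selection argument below is a definable form of a familiar one for spaces of $\pi$-weight less than $\covM$ (see \cite{Sc}).

\begin{proposition}\label{first}
Suppose that $\omega_1^{L[r]}=\omega_1$ and that, for every real $x$, some slalom catches $L[x]$. Let $Z=2^\omega\cap L[r]$. Then $\I_Z$ is a $\Sigma^1_2$ ideal that violates the Category Dichotomy.
\end{proposition}

\begin{proof}
\emph{The ideal is $\Sigma^1_2$.} Since $Z$ is $\Sigma^1_2$, it suffices to check that $A\in\I_Z$ if and only if there is an injective sequence $\langle z_i\mid i\in\omega\rangle$ in $Z$ such that
\begin{equation}\label{proj}
\{\langle\chi_a(z_i)\mid i\in\omega\rangle\mid a\in A\}\text{ is nowhere dense in }2^\omega.
\end{equation}
This condition is sufficient because projections are continuous and open. For the converse, use the well-ordering of $Z$ to take a maximal disjoint family of basic open subsets of $2^Z$ that miss the image of $A$. This family is countable and has dense union. Any injective sequence containing all the coordinates that it mentions satisfies \eqref{proj}.

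\emph{The ideal is not diagonalizable.} Let $X_n$ be dense below $\sigma_n$, for $n\in\omega$. As $Z$ is uncountable, it contains distinct points $z_0,z_1,\dots$ outside the domains of all the $\sigma_n$. Choose $a_n\in X_n$ with $z_0,\dots,z_n\in a_n$. For $A=\{a_n\mid n\in\omega\}$, the set in \eqref{proj} is a convergent sequence. So $A\in\I_Z$, and $A$ meets every $X_n$.

\emph{The ideal is weakly selective.} Let $X$ be dense below $\sigma$ and partitioned into members of $\I_Z$. Let $x$ be a real coding $r$ and the partition, and let $\varphi$ catch $L[x]$. For each finite $\tau\supseteq\sigma$, the set $X\cap[\tau]$ is positive, so it meets infinitely many pieces. Let $h_\tau(k)$ be the least code of a selector of size $k^2$ contained in $X\cap[\tau]$. Then $h_\tau\in L[x]$.

We build a selector $S$ in steps $k\geq1$. At step $k$, we go through the members of $\varphi(k)$ that are selectors of size $k^2$, and take from each a point whose piece has not yet been used. This is possible, since fewer than $1+\dots+k\leq k^2$ pieces have been used at that moment. For each $\tau\supseteq\sigma$ there is $k\geq 1$ with $h_\tau(k)\in\varphi(k)$, and so $S$ meets $[\tau]$. Hence $S$ is positive.
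\end{proof}

\section{A Dow space when some $L[x]$ is not caught}\label{evaded}

Throughout this section, $x$ is a real such that \emph{no slalom catches $L[x]$}. In particular $L[x]$ has uncountably many reals. They may be bounded, so $L[x]$ need not contain a $\bb$-scale.

Let $\langle h_\xi\mid\xi<\omega_1\rangle$ list $\omega^\omega\cap L[x]$ in the canonical well-ordering. For $\alpha<\omega_1$, let $c_\alpha$ be the least surjection from $\omega$ onto $\alpha+1$ in $L[x]$. Define $f_\alpha:\Sq\to\omega$ by letting $f_\alpha(u)$ be the code of the pair
\[
\bigl(\{h_{c_\alpha(i)}(k)\mid i<k\},\ h_\alpha\upharpoonright k\bigr),\qquad\text{where }k=e(u).
\]
Because of the second coordinate, two distinct $f_\alpha$ agree on only finitely many nodes.

A partial function $g$ from $\Sq$ to $\omega$ determines a slalom $\varphi_g$. If $g(e^{-1}(k))$ is defined and codes a pair whose first coordinate is a set of at most $k$ numbers, let $\varphi_g(k)$ be that set. Otherwise let $\varphi_g(k)=\emptyset$. By our assumption, some $h_\xi$ evades $\varphi_g$.

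\begin{lemma}\label{few}
If $h_\xi$ evades $\varphi_g$ and $\alpha\geq\xi$, then $g$ and $f_\alpha$ agree on only finitely many nodes.
\end{lemma}

\begin{proof}
Let $\xi=c_\alpha(i)$. If $g(u)=f_\alpha(u)$ and $k=e(u)>i$, then $h_\xi(k)\in\varphi_g(k)$.
\end{proof}

We now imitate Dow's topology. For $s\in\Sq$, a finite $E\subseteq\omega_1$ and $m\in\omega$, let $W(s,E,m)$ consist of $s$ together with all $t\supsetneq s$ such that
\[
t(|s|)\geq m\quad\text{and}\quad t(i)\neq f_\alpha(t\upharpoonright i)\ \text{ whenever }\alpha\in E\text{ and }|s|\leq i<|t|.
\]
If $t\in W(s,E,m)$ and $t\neq s$, then $W(t,E,0)\subseteq W(s,E,m)$. So these sets form local bases of open sets for a topology on $\Sq$. Call the resulting space $\D_x$.

\begin{lemma}\label{pichar}
$\D_x$ is Hausdorff and zero-dimensional, and has uncountable $\pi$-character at every point.
\end{lemma}

\begin{proof}
Let $t\notin W(s,E,m)$. If $t\subsetneq s$, then $W(t,\emptyset,s(|t|)+1)$ misses $W(s,E,m)$. Otherwise $\langle t\rangle$ misses it. So the basic sets are clopen, and they clearly separate points.

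Fix $s$ and basic sets $W_j=W(t_j,E_j,m_j)$ for $j\in\omega$. Choose $\beta\notin\bigcup_jE_j$, and suppose that $W_j\subseteq W(s,\{\beta\},0)$ for some $j$. Since $W_j$ is infinite, it contains a node $u\neq t_j$ with $f_\beta(u)\neq f_\alpha(u)$ for all $\alpha\in E_j$. Then $u^\frown f_\beta(u)\in W_j$. But $u\supseteq s$, so this node is not in $W(s,\{\beta\},0)$, a contradiction.
\end{proof}

An \emph{$s$-sequence} is a sequence $y=\langle y_j\mid j\in\omega\rangle$ of proper extensions of $s$ such that $y_j(|s|)$ is strictly increasing. Its \emph{exceptional set} is
\[
\Ex(y)=\{\alpha<\omega_1\mid y_j\notin W(s,\{\alpha\},0)\text{ for infinitely many }j\}.
\]
Define a partial function $g_y$ by $g_y(y_j\upharpoonright i)=y_j(i)$ for $|s|<i<|y_j|$. This makes sense because different terms extend different immediate successors of $s$. If $\alpha\in\Ex(y)$, then $g_y$ and $f_\alpha$ agree on infinitely many nodes, since $y_j(|s|)=f_\alpha(s)$ for at most one $j$. Lemma \ref{few} gives:
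\begin{equation}\label{bound}
\text{if $h_\xi$ evades $\varphi_{g_y}$, then $\Ex(y)\subseteq\xi$.}
\end{equation}
In particular, every exceptional set is countable. This yields a substitute for the Fr\'echet property.

\begin{lemma}\label{closure}
A node $s$ is an accumulation point of $A\subseteq\D_x$ if and only if there are $s$-sequences $y^0,y^1,\dots$ in $A$ whose exceptional sets are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that there are such sequences. A finite set $E$ misses some $\Ex(y^i)$, and then almost all terms of $y^i$ lie in $W(s,E,m)$.

Conversely, let $s$ be an accumulation point of $A$, and suppose that $y^0,\dots,y^{i-1}$ have been chosen. The union $C$ of their exceptional sets is countable. Write it as an increasing union of finite sets $E_j$. Choose $y^i_j\neq s$ in $A\cap W(s,E_j,m_j)$, where $m_0=0$ and $m_{j+1}=y^i_j(|s|)+1$. Then $\Ex(y^i)\cap C=\emptyset$.
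\end{proof}

\begin{proposition}\label{second}
If no slalom catches $L[x]$, then $\nwd(\D_x)$ is a $\Delta^1_2$ ideal that violates the Category Dichotomy.
\end{proposition}

\begin{proof}
The ideal is not diagonalizable, by Lemmas \ref{discrete} and \ref{pichar}.

\emph{The ideal is weakly selective.} Let $Y$ be dense in a non-empty open set $O$ and partitioned into nowhere dense sets. After finitely many pieces are removed, $Y$ is still dense in $O$, so it still accumulates at each $s\in O$. Hence the construction in Lemma \ref{closure} gives $s$-sequences $y^{s,i}$ ($i\in\omega$) in $Y$, with pairwise disjoint exceptional sets, such that the terms of each $y^{s,i}$ lie in distinct pieces.

List the pairs $(s,i)\in O\times\omega$ with each one repeated infinitely often. At the turn of $(s,i)$, take a term of $y^{s,i}$ from a piece that has not yet been used. The result is a selector $S$ containing an infinite subsequence of each $y^{s,i}$. Passing to a subsequence does not enlarge the exceptional set. By Lemma \ref{closure}, $S$ is dense in $O$.

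\emph{The ideal is $\Delta^1_2$.} Recall that a set of reals is $\Sigma^1_2(x)$ if and only if it is $\Sigma_1$ in the parameter $x$ over the hereditarily countable sets. Since we always made the least choice in $L[x]$, the map $\delta\mapsto\langle(h_\alpha,f_\alpha)\mid\alpha<\delta\rangle$ is $\Sigma_1$ in this sense.

The statement that $s$ is not an accumulation point of $A$ is $\Sigma^1_2(x)$, as it is witnessed by a basic neighborhood. Its negation is also $\Sigma^1_2(x)$. Indeed, by Lemma \ref{closure} and \eqref{bound}, $s$ is an accumulation point of $A$ if and only if there are $\delta<\omega_1$ and $s$-sequences $y^i$ ($i\in\omega$) in $A$ such that:
\begin{enumerate}
\item each $\varphi_{g_{y^i}}$ is evaded by some $h_\xi$ with $\xi<\delta$;
\item the sets $\Ex(y^i)\cap\delta$ are pairwise disjoint.
\end{enumerate}
These conditions refer only to $\langle(h_\alpha,f_\alpha)\mid\alpha<\delta\rangle$. So the total function $A\mapsto\overline A$ has a $\Sigma^1_2(x)$ graph. Finally, $A$ is nowhere dense if and only if $\overline{\Sq\setminus\overline A}=\Sq$. Both this statement and its negation are therefore $\Sigma^1_2(x)$.
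\end{proof}

\section{The inaccessible is needed}\label{strength}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{upper} shows that (2) implies (1). Suppose that $\omega_1^{L[r]}=\omega_1$. If every $L[x]$ is caught by a slalom, Proposition \ref{first} gives a $\Sigma^1_2$ counterexample. Otherwise Proposition \ref{second} gives one.
\end{proof}

Shelah's model \cite{Sh} can be built over $L$ with $\omega_1=\omega_1^L$. We conclude:

\begin{corollary}
If $\mathsf{ZF}$ is consistent, then $\mathsf{ZF+DC}$ together with the Baire property for all sets of reals does not prove the Category Dichotomy for $\Sigma^1_2$ ideals.
\end{corollary}

We have not claimed that the spaces behind these counterexamples are Fr\'echet. For Juh\'asz's problem we divide the cases differently. When no scale is available we use a Hausdorff gap, followed by the sequential modification from \cite{Dow}. We return to $\mathsf{ZFC}$.

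\begin{proposition}\label{juhasz}
If $\omega_1^{L[r]}=\omega_1$, then there is a projective, zero-dimensional, Fr\'echet topology on $\Sq$ with uncountable $\pi$-character at every point.
\end{proposition}

\begin{proof}
Suppose first that $\omega^\omega\cap L[r,x]$ is unbounded for some real $x$. Then $\pp=\bb=\omega_1$, and the canonical dominating sequence of $L[r,x]$ gives a $\Sigma^1_2$ $\bb$-scale. Its Dow space is as required, by Theorem \ref{known}.

Now suppose that each $\omega^\omega\cap L[r,x]$ is bounded. Carry out Hausdorff's construction of a gap in $L[r]$, always making the least choice. This gives projective $\subseteq^*$-increasing sequences $\langle A_\alpha\mid\alpha<\omega_1\rangle$ and $\langle B_\alpha\mid\alpha<\omega_1\rangle$ of infinite sets, with every $A_\alpha\cap B_\beta$ finite. Such a gap remains a gap in any outer model with the same $\omega_1$. So a set that almost contains every $A_\alpha$ has infinite intersection with $B_\beta$ for all sufficiently large $\beta$.

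Let $\tau$ be the topology in which the basic neighborhoods of $s$ are
\[
V(s,E,m)=\{s\}\cup\Bigl\{t\supsetneq s\Bigm| t(|s|)\geq m\text{ and }t(i)\notin\bigcup_{\beta\in E}B_\beta\text{ for }|s|\leq i<|t|\Bigr\},
\]
for finite $E\subseteq\omega_1$ and $m\in\omega$. As in Lemma \ref{pichar}, it is Hausdorff and the cones are clopen. Let $\sigma\supseteq\tau$ consist of the $\tau$-sequentially open sets. This is a projective topology with the same convergent sequences as $\tau$.

\emph{$\sigma$ is Fr\'echet.} It suffices to show that sequential closures are sequentially closed. Let $s_n\to s$, and let $t_{n,k}\to s_n$ as $k\to\infty$. For a basic neighborhood $V$ of $s$ and each $n$ with $s_n\in V$, let $g_V(n)$ be least such that $t_{n,k}\in V$ for all $k\geq g_V(n)$. Put $g_V(n)=0$ for the other $n$. All the $g_V$ lie in $L[r,x]$, where $x$ codes the given sequences. If $g$ dominates them, then $t_{n,g(n)}\to s$.

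\emph{$\sigma$ is zero-dimensional.} For $s\in O\in\sigma$, let $O'$ be the set of $t\supseteq s$ such that every $u$ with $s\subseteq u\subseteq t$ is in $O$. It is closed, since $\langle s\rangle\setminus O'$ is a union of cones. Suppose that a sequence of nodes $t_n\notin O'$ converges to $t\in O'$. For almost all $n$ there is $u_n\notin O$ with $t\subsetneq u_n\subseteq t_n$. A basic neighborhood of $t$ that contains $t_n$ also contains $u_n$. So $u_n\to t$, contradicting $O\in\sigma$. Hence $O'$ is clopen in $\sigma$.

\emph{No point $s$ has countable $\pi$-character.} Let $u_j\in O_j\in\sigma$ for $j\in\omega$. The sequence $\langle u_j{}^\frown n\mid n\in A_\alpha\rangle$ converges to $u_j$, so $N_j=\{n\mid u_j{}^\frown n\in O_j\}$ almost contains every $A_\alpha$. Choose $\beta$ such that $B_\beta$ meets every $N_j$. If $O_j\subseteq V(s,\{\beta\},0)$, then $u_j\supseteq s$, and any $n\in N_j\cap B_\beta$ gives a contradiction.
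\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
By Corollary \ref{upper}, the L\'evy collapse of an inaccessible gives a model of (2). Its $L(\mathbb{R})$ is a model of (3), since the witnesses to the dichotomy are reals.

Next, (2) implies (4). Let $X$ be a countable regular Fr\'echet space with a projective topology. It is zero-dimensional. If the points of countable $\pi$-character are dense, the union of their countable local $\pi$-bases is a countable $\pi$-base. Otherwise some non-empty open $O\subseteq X$ has uncountable $\pi$-character at every point. Then the projective ideal $\nwd(O)$ violates the dichotomy, by \cite[Theorem 45]{DFGH}.

Finally, by Theorem \ref{main} and Proposition \ref{juhasz}, each of (2), (3) and (4) implies that $\omega_1^{L[r]}<\omega_1$ for all reals $r$. Since $\omega_1$ is regular, it is then inaccessible in $L$.
\end{proof}

\section{When all $\bb$-scales are Fr\'echet}\label{secscales}

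A proper initial segment of a $\bb$-scale is bounded, and this leaves enough freedom to code an arbitrary small filter into the Dow space.

\begin{lemma}\label{embed}
Let $\F$ be a filter on $\omega$ that contains the cofinite sets and is generated by fewer than $\bb$ sets. There are a $\bb$-scale $\B$ and distinct non-empty nodes $y_k$ ($k\in\omega$) such that:
\begin{enumerate}
\item $\{y_k\mid k\in\omega\}$ is dense in $\D(\B)$.
\item If $\omega\setminus S\in\F$, then $\{y_k\mid k\in S\}$ is closed and discrete in $\D(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a base of $\F$ of size less than $\bb$. Let $(A_\alpha,s_\alpha)$, for $\alpha<\kappa$, list all pairs formed by a member of this base and a node, where $\kappa<\bb$. There is a partition of $\omega$ into intervals such that each $A_\alpha$ meets almost all of them. So we can find $\rho:\omega\to\Sq$ whose fibers all have infinite intersection with every member of $\F$. Choose a $<^*$-increasing sequence $\langle g_\alpha\mid\alpha<\kappa\rangle$ in $\omega^\omega$ and an increasing $\ell\in\omega^\omega$ with $g_\alpha\leq\ell$ everywhere.

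Put $H(0)=0$ and $H(j+1)=H(j)+2\ell(j)+2$. For a node $u$, let $a(u)=H(e(u))$ and $J(u)=[a(u),H(e(u)+1))$. Any function $f$ with $f(u)\in J(u)$ for all $u$ is increasing.

We define $y_k$ by recursion. Choose $m_k\geq k$ larger than all entries of $y_0,\dots,y_{k-1}$, and put
\[
u_{k,0}=\rho(k)^\frown m_k,\qquad u_{k,i+1}=u_{k,i}{}^\frown\bigl(a(u_{k,i})+2i\bigr)\quad\text{for }i\leq\ell(k).
\]
Let $y_k=u_{k,\ell(k)+1}$. The nodes $u_{k,i}$ are all distinct, and $e(u_{k,i})\geq m_k\geq k$. For $\alpha<\kappa$, define
\[
f_\alpha(u)=
\begin{cases}
a(u)+2g_\alpha(k)+\chi_{A_\alpha}(k) & \text{if $u=u_{k,i}$ with $i\leq\ell(k)$,}\\
a(u)+2g_\alpha(e(u)) & \text{otherwise.}
\end{cases}
\]
Then $f_\alpha(u)\in J(u)$, and the $f_\alpha$ are $<^*$-increasing. Change finitely many values of $f_\alpha$, within the intervals $J(u)$, so that $s_\alpha\in U(f_\alpha)$. For almost all $k$ we have
\begin{equation}\label{hole}
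u_{k,i+1}=u_{k,i}{}^\frown f_\alpha(u_{k,i})\text{ for some }i\leq\ell(k)\quad\Longleftrightarrow\quad k\notin A_\alpha.
\end{equation}
To complete $\B$, take any $\bb$-scale, add the function $u\mapsto H(e(u)+1)$ to each of its members, and place them after the $f_\alpha$. For these new functions, the left side of \eqref{hole} never holds.

We prove (1). A neighborhood of $s$ contains $\langle s^\frown m\rangle\cap\bigcap_{f\in E}U(f)$ for almost all $m$, where $E\subseteq\B$ is finite and $s\in U(f)$ for all $f\in E$. Take a large $k$ such that $\rho(k)=s$ and $k\in A_\alpha$ whenever $\alpha<\kappa$ and $f_\alpha\in E$. Then $m_k\neq f(s)$ for $f\in E$, and by \eqref{hole} the node $y_k$ lies in the neighborhood.

For (2), given a node $s$, choose $\alpha$ with $s_\alpha=s$ and $A_\alpha\cap S=\emptyset$. By \eqref{hole}, the neighborhood $U(f_\alpha)$ of $s$ contains $y_k$ for only finitely many $k\in S$.
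\end{proof}

In the other direction we adapt the proof of Theorem \ref{known}(2) given in \cite{FGHK}. A selector requires less than a convergent sequence, so a countable partial order suffices.

\begin{lemma}\label{cov}
If $\bb\leq\covM$, then $\nwd(\D(\B))$ is weakly selective for every $\bb$-scale $\B=\langle f_\alpha\mid\alpha<\bb\rangle$.
\end{lemma}

\begin{proof}
Let $Y$ be dense in a non-empty open set $O$ and partitioned into nowhere dense sets $P_j$. For a finite $E\subseteq\bb$, write $U_E=\bigcap_{\alpha\in E}U(f_\alpha)$. Let $s\in O\cap U_E$ and $k\in\omega$. For almost all $n$ we have $s^\frown n\in O\cap U_E$, so $\langle s^\frown n\rangle\cap U_E$ contains a point of $Y\setminus\bigcup_{j<k}P_j$. Let $g_{s,E,k}(n)$ be the largest entry of one such point. Since $\B$ is unbounded on the immediate successors of $s$, all sufficiently large $\delta<\bb$ satisfy
\begin{equation}\label{beat}
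g_{s,E,k}(n)<f_\delta(s^\frown n)\quad\text{for infinitely many }n.
\end{equation}
As $\bb$ is regular and uncountable, we can fix $\delta$ for which \eqref{beat} holds for all such $s,E,k$ with $E\subseteq\delta$.

Let $\mathbb{P}$ consist of the finite sets of triples $(s,n,y)$ such that $s\in O$, $y\in Y\cap\langle s^\frown n\rangle$, all entries of $y$ are less than $f_\delta(s^\frown n)$, and the points $y$ of different triples lie in different pieces. Order $\mathbb{P}$ by reverse inclusion. Given a finite $E\subseteq\delta$, a node $s\in O\cap U_E$ and $m\in\omega$, the conditions containing a triple $(s,n,y)$ with $n\geq m$ and $y\in U_E$ form a dense set, by \eqref{beat}. There are fewer than $\covM$ such sets and $\mathbb{P}$ is countable, so some filter meets them all. The points $y$ occurring in it form a selector $S$.

We check that $S$ is dense in $O$. Let $E\subseteq\bb$ be finite and $s\in O\cap U_E$. For all large $n$ and all $\alpha\in E\setminus\delta$, we have $n\neq f_\alpha(s)$ and $f_\delta(s^\frown n)\leq f_\alpha(s^\frown n)$. Take a triple $(s,n,y)$ from the filter with $n$ this large and $y\in U_{E\cap\delta}$. If $\alpha\in E\setminus\delta$ and $u\supseteq s^\frown n$, then $f_\alpha(u)$ exceeds every entry of $y$. Hence $y\in U_E\cap\langle s^\frown n\rangle$. Since $n$ can be arbitrarily large, $s\in\overline S$.
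\end{proof}

\begin{proof}[Proof of Theorem \ref{scales}]
One direction of (1) is Theorem \ref{known}(2). If $\pp<\bb$, apply Lemma \ref{embed} to a filter generated by $\pp$ sets that has no infinite pseudo-intersection. The node $\emptyset$ is an accumulation point of $\{y_k\mid k\in\omega\}$. But each infinite subset of this set has an infinite closed discrete subset, so none converges to $\emptyset$.

We turn to (2). By Theorem \ref{known} and Lemma \ref{discrete}, $\nwd(\D(\B))$ is never diagonalizable. So it satisfies the dichotomy exactly when it is not weakly selective. In view of Lemma \ref{cov}, it remains to find such a $\B$ when $\covM<\bb$.

By a theorem of Bartoszy\'nski (see \cite[Section 2.4]{BJ}), there is a family $\mathcal{H}\subseteq\omega^\omega$ of size $\covM$ such that every slalom is evaded by one of its members. This family is bounded, so we may assume that all its members are everywhere less than a function $\ell$. Let $P_k=\{k\}\times[\ell(k)]^{\leq k}$. On $\bigcup_kP_k$, the cofinite sets and the sets
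\[
A_h=\{(k,J)\mid h(k)\in J\},\qquad h\in\mathcal{H},
\]
generate a filter. A selector of the partition $\{P_k\mid k\in\omega\}$ defines a slalom, so it is almost disjoint from some $A_h$. Apply Lemma \ref{embed} to this filter. We get a dense subset of $\D(\B)$ partitioned into finite sets, with every selector closed and discrete, and hence nowhere dense.
\end{proof}

Since $\covM<\bb$ holds in the Laver model (see \cite{BJ}), it is consistent that some ideal $\nwd(\D(\B))$ satisfies the Category Dichotomy.

\begin{corollary}
It is consistent that there are both a Fr\'echet $\bb$-scale and a non-Fr\'echet $\bb$-scale.
\end{corollary}

\begin{proof}
Start with a model of $\pp=\mathfrak{c}=\omega_2$ containing a Suslin tree $S$. A finite support iteration of $\sigma$-centered forcings over $L$ provides one. Fix a $\bb$-scale $\B$, which is Fr\'echet by Theorem \ref{known}, and force with $S$. This forcing is c.c.c.\ and adds no reals. So $\bb=\omega_2$ in the extension, and $\B$ remains a $\bb$-scale. Its Dow space has the same subsets, sequences and basic open sets as before, so it remains Fr\'echet.

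It is well known that $\pp=\omega_1$ in the extension. Indeed, in the ground model choose infinite sets $A_t\subseteq\omega$ for $t\in S$, almost decreasing along branches and almost disjoint for incomparable nodes. An infinite pseudo-intersection of the sets along the generic branch would lie in the ground model and would determine that branch. Thus $\pp<\bb$, and Theorem \ref{scales} gives a non-Fr\'echet $\bb$-scale.
\end{proof}

\section{Open Questions}\label{questions}

The ideal of Proposition \ref{first} is $\Sigma^1_2$, and we have no $\Pi^1_2$ replacement for it.

\begin{problem}
Does the Category Dichotomy for $\Pi^1_2$ ideals require an inaccessible cardinal? Does it follow from $\mathsf{MA}_{\omega_1}$?
\end{problem}

The dichotomy for $\Delta^1_2$ ideals follows from $\pp>\omega_1$. By Proposition \ref{second}, it implies that every $L[x]$ is caught by a slalom.

\begin{problem}
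Which transcendence property over the models $L[x]$ is equivalent to the Category Dichotomy for $\Delta^1_2$ ideals?
\end{problem}

Condition (2) of Theorem \ref{main} is equivalent to the perfect set property for co-analytic sets. This suggests a global question.

\begin{problem}
In $\mathsf{ZF+DC}$, does the Category Dichotomy for all ideals imply the perfect set property for all sets of reals?
\end{problem}

Lastly, we do not settle the following question from \cite{FGHK}. By Theorem \ref{scales}, a positive answer would need a model of $\covM<\bb$.

\begin{problem}
Can $\nwd(\D(\B))$ satisfy the Category Dichotomy for all $\bb$-scales $\B$ simultaneously?
\end{problem}

\end{document}
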